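\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\Mfo}{\mathcal{O}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\clb}{\overline{\mathrm{Cl}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\begin{document}

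\title{Ideal classes of Gorenstein cubic orders: a uniform count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Gorenstein order in a cubic extension of number fields. Cho, Hong, and Lee expressed the number of orbits of the class group $\mathrm{Cl}(R)$ on the ideal class monoid $\overline{\mathrm{Cl}}(R)$ as an explicit Euler product. Their proof classifies the local overorders separately for each of the five splitting types. We give a short, self-contained proof which counts all five types at once. The local factor is a sum over the discs of the base ring, and this sum telescopes along the chain of discs leading to the maximal order. The outcome is a single expression which specializes to each of their local factors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E/F$ be a cubic extension of number fields, let $\mfo$ be the ring of integers of $F$, and let $R$ be an $\mfo$-order in $E$. The fractional $R$-ideals, taken up to scaling by $E^\times$, form the ideal class monoid $\clb(R)$. The invertible classes form the class group $\cl(R)$, and the elements of
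\[
\cl(R)\backslash\clb(R)
\]
are the \emph{genera} of fractional $R$-ideals.

For Gorenstein $R$, Cho, Hong, and Lee \cite[Theorems 1.1 and 6.3]{CHL26} determined the number of genera in terms of the conductor of $R$. The difficulty is local. For each of the five splitting types, they find normal forms for the orders, decide which contain which and which are Gorenstein, and evaluate the resulting multiple sums \cite[Sections 4--5]{CHL26}.

In this paper those five enumerations are replaced by one parametrization and one telescoping sum. The splitting types are separated only in order to express the answer through conductor exponents.

\subsection{Main result}

Write the conductor of $R$ as $\mff(R)=\prod_{\mfP}\mfP^{f_\mfP}$, and let $S_R$ be the set of primes $v$ of $\mfo$ at which $R$ is not maximal. For $v\in S_R$, let $q_v=\#(\mfo/v)$ and $\mathbf f(v)=(f_\mfP)_{\mfP\mid v}$. The splitting type $\tau(v)$ of $E_v=E\otimes_FF_v$ is
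\begin{itemize}
\item \textit{unr} or \textit{tr}, if $E_v$ is an unramified or a totally ramified field extension of $F_v$;
\item $(1\,2)$ or $(1\,1^2)$, if $E_v$ is the product of $F_v$ and an unramified or a ramified quadratic field extension, in which case the first entry of $\mathbf f(v)$ refers to $F_v$;
\item $(1\,1\,1)$, if $E_v=F_v^3$, in which case we list $\mathbf f(v)$ in non-decreasing order.
\end{itemize}
All local factors are built from the polynomials
\begin{equation}\label{eq:T}
T_m=\sum_{0\le i\le m/2}(2m+1-4i)\,q^i \qquad (m\in\Z).
\end{equation}
Thus $T_m=0$ for $m<0$, and $T_m=2m+1+qT_{m-2}$ for $m\ge0$. Define $G_\tau(q;\mathbf f)$ by the following table, in which $n,r\ge0$ are integers. The three middle columns are used in Equation \eqref{eq:uniform} below.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc|l}
\tau&\mathbf f&r&\rho&\eps&G_\tau(q;\mathbf f)\\ \hline
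\textit{unr}&2n&0&0&0&T_n+T_{n-1}+T_{n-2}\\
\textit{tr}&6n&0&0&1&T_n+2T_{n-1}\\
\textit{tr}&6n+2&1&0&0&2T_n+T_{n-1}\\
(1\,2)&(2n,\,2n+r)&r&1&0&T_n+2T_{n-1}+T_{n-2}+r(T_n-T_{n-2})\\
(1\,1^2)&(2n,\,4n+2r)&r&1&1&T_n+3T_{n-1}+r(T_n-T_{n-2})\\
(1\,1^2)&(2n+1,\,4n+1)&1&1&0&2T_n+2T_{n-1}\\
(1\,1\,1)&(2n,\,2n+r,\,2n+r)&r&3&0&T_n+4T_{n-1}+T_{n-2}+r(T_n-T_{n-2})
\end{array}
\end{equation}

\begin{theorem}[Cho--Hong--Lee; proved in Section \ref{sec:closed}]\label{thm:main}
Let $R$ be a Gorenstein order in a cubic extension $E/F$ of number fields. For every $v\in S_R$ the pair $(\tau(v),\mathbf f(v))$ occurs in \eqref{eq:table}, and
\[
\#\bigl(\cl(R)\backslash\clb(R)\bigr)=\prod_{v\in S_R}G_{\tau(v)}(q_v;\mathbf f(v)).
\]
\end{theorem}

In \cite{CHL26} the factors are written as quotients by $(q-1)^2$, and we recover that form in Section \ref{sec:closed}. For the sixth row, two different expressions are printed in \cite[Corollary 5.6 and Definition 6.2]{CHL26}. The one in the corollary is correct; see Remark \ref{rmk:misprint}.

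\subsection{Key ingredients: a sum over discs and its evaluation}

A standard argument reduces the theorem to counting the ideal classes of a monogenic order $\mfo_v[\theta]$. Let $g$ be the characteristic polynomial of $\theta$ and let $\pi$ be a uniformizer of $\mfo_v$. The count has two steps.

\subsubsection{The sum over discs}
For a disc $D=t+\pi^j\mfo_v$ in $\mfo_v$, let $c(D)$ be the least valuation of a coefficient of $\pi^{-2j}g(t+\pi^jX)$. The overorders of $\mfo_v[\theta]$ correspond to the pairs $(D,k)$ with $0\le k\le c(D)$, and this leads to
\[
\#\clb(\mfo_v[\theta])=\sum_D\max\bigl(0,\,2c(D)+1\bigr).
\]
We describe overorders in terms of $\theta$, and not in a basis of the maximal order. For this reason neither the splitting type nor an inclusion criterion is needed.

\subsubsection{Telescoping}
The maximal order singles out one disc. Away from the chain of discs containing it, the rescaled polynomial is constant or linear modulo $\pi$, and the sum is immediate. Along the chain the sum telescopes. The total is
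\begin{equation}\label{eq:uniform}
T_n+T_{n-1}+T_{n-2}+r\,(T_n-T_{n-2})+\rho\,T_{n-1}+\eps\,(T_{n-1}-T_{n-2}).
\end{equation}
Here $c$ increases during the first $n$ steps of the chain and is constant during the remaining $r$ steps, $\rho$ is the number of roots of $g$ in $F_v$, and $\eps\in\{0,1\}$ is a correction for ramification.

\subsection{Relation to earlier work}

Theorem \ref{thm:main} is due to \cite{CHL26}, and we follow that paper in localizing and then sorting ideals by their multiplicator rings. None of its results is assumed here. It also contains local summation formulas for non-Gorenstein orders, which are not part of Theorem \ref{thm:main} and which our proof does not need.

\subsubsection{Ideals of cubic rings}
That an ideal of a local cubic order is equivalent to an overorder or to the dual of one goes back to Faddeev \cite{Fad65}. Generalizations were given by Drozd \cite{Dro76} and Marseglia \cite{Ma24}. Lemma \ref{lem:dichotomy} gives a direct proof. Drozd and Skuratovskii \cite{DS10} used this fact to list the local cubic rings and their ideals, one splitting type at a time.

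\subsubsection{Binary cubic forms}
The multiplication table \eqref{eq:mult} is that of Delone and Faddeev \cite{DF64}, and the bases \eqref{eq:basis} have the shape of Voronoi's integral basis of a cubic field, described in the same book. The link between Gorenstein rings and primitive forms is \cite[Proposition 5.2]{GGS02}. Finding overrings from the roots of a form modulo a prime is standard \cite[Proposition 16]{BST13}. So is subdividing a disc according to simple and multiple roots, as in Igusa's stationary phase formula \cite{Igu00}.

\subsubsection{Zeta functions of cubic orders}
The work closest in method is that of Deng and Espinosa \cite{DE26}. They too start from a monogenic presentation, and they decompose a sum over overorders along the roots of a reduced cubic form. They use this to identify two zeta functions by induction, without evaluating either. What we add to these ideas is the expression of the class count as a sum over discs, and its evaluation \eqref{eq:uniform}.

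\vspace{0.5em}\noindent\textbf{Organization.}
Section \ref{sec:global} passes to the completions, and Section \ref{sec:prelim} counts the classes with a given multiplicator ring. Section \ref{sec:discs} derives the sum over discs, which is evaluated in Section \ref{sec:sum}. Section \ref{sec:closed} deduces Theorem \ref{thm:main}.

\section{Global reduction}\label{sec:global}

The following terms are used both over $\mfo$ and over its completions.
\begin{itemize}
\item A \emph{lattice} is a finitely generated $\mfo$-submodule of $E$ which spans $E$ over $F$. An \emph{order} is a lattice which is a subring, and $\Mfo_E$ is the maximal order. An \emph{overorder} of $R$ is an order containing $R$, and a \emph{fractional $R$-ideal} is an $R$-stable lattice.
\item The \emph{multiplicator ring} of a lattice $I$ is the order $(I:I)=\{x\in E\mid xI\subset I\}$. The \emph{conductor} of $R$ is $\mff(R)=\{x\in E\mid x\Mfo_E\subset R\}$.
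\item $I^*\cong\mathrm{Hom}_\mfo(I,\mfo)$ is the dual of $I$ for the trace form. We have $I^{**}=I$ and $(I^*:I^*)=(I:I)$.
\item $R$ is \emph{Gorenstein} if all lattices with multiplicator ring $R$ are invertible $R$-ideals. In particular $R^*$ is then invertible.
\end{itemize}
A subscript $v$ denotes completion at $v$. We use two standard facts. First, a lattice is determined by its completions, and these can be changed arbitrarily at finitely many primes \cite[Sections 4--5]{Rei03}. Second, a fractional $R$-ideal is invertible if and only if all its completions are principal, the rings $R_v$ being semilocal.

\begin{proposition}[{cf.\ \cite[Proposition 2.6]{CHL26}}]\label{prop:product}
Completion induces a bijection
\[
\cl(R)\backslash\clb(R)\longrightarrow\prod_{v\in S_R}\clb(R_v).
\]
\end{proposition}

\begin{proof}
The two facts show that the map is well defined and surjective. Suppose that $I$ and $I'$ have the same image. For $v\notin S_R$ the ring $R_v$ is a product of discrete valuation rings, so its fractional ideals are principal. Hence for every $v$ we have $I'_v=x_vI_v$ with $x_v\in E_v^\times$, and we may take $x_v=1$ for almost all $v$. The lattice $J$ with completions $x_vR_v$ is an invertible $R$-ideal, and $I'=JI$.
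\end{proof}

\section{Local notation and multiplicator rings}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:sum} we work at one prime and use the following notation.
\begin{itemize}
\item $F$ is a non-Archimedean local field, with ring of integers $\mfo$, uniformizer $\pi$, normalized valuation $\ord$, and residue field $\kappa$ of cardinality $q$. A bar denotes reduction modulo $\pi$.
\item For $h\in F[X]$, $\ord h$ is the least valuation of a coefficient of $h$.
\item $E$ is an \'etale cubic $F$-algebra, and $\rho\in\{0,1,3\}$ is the number of its factors equal to $F$.
\item An order $\Mfo$ is called \emph{square-zero} if $\overline\Mfo=\kappa\oplus\mfm$ for an ideal $\mfm$ with $\mfm^2=0$.
\end{itemize}
The next lemma shows that the square-zero orders are the non-Gorenstein ones.

\begin{lemma}\label{lem:dichotomy}
Let $\Mfo$ be an order in $E$.
\begin{enumerate}
\item If $\Mfo$ is not square-zero, then every lattice with multiplicator ring $\Mfo$ is a principal $\Mfo$-ideal. Moreover, $\Mfo$ is maximal or of the form $\mfo[\theta]$.
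\item If $\Mfo$ is square-zero, then the lattices with multiplicator ring $\Mfo$ form exactly two classes, those of $\Mfo$ and $\Mfo^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(I:I)=\Mfo$. The three-dimensional $\overline\Mfo$-module $V=I/\pi I$ is faithful, because $xI\subset\pi I$ implies $x/\pi\in\Mfo$. By Nakayama's lemma, $I$ is principal if and only if $V$ is cyclic.

(1) Let $\kappa_d$ be the extension of $\kappa$ of degree $d$. Decomposing $\overline\Mfo$ into local rings, we see that it is one of
\[
\kappa\times\kappa\times\kappa,\qquad \kappa\times\kappa_2,\qquad \kappa\times\kappa[X]/(X^2),\qquad \kappa_3,\qquad \kappa[X]/(X^3).
\]
In the first case $\Mfo$ has unit discriminant, so it is maximal and $I$ is principal. In the other cases $\overline\Mfo$ is generated by one element, and hence so is $\Mfo$. This element acts on $V$ with a minimal polynomial of degree $3$, so it has a cyclic vector.

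(2) The space $\mfm V$ has dimension $1$ or $2$, and $V$ is cyclic exactly when the dimension is $2$. The same holds for the dual space $V^*=I^*/\pi I^*$, in which $\mfm V^*$ is the annihilator of $V_0=\{x\in V\mid\mfm x=0\}$. If $\dim\mfm V=1$, then $\mfm$ is a two-dimensional space of linear maps from $V$ to a line. Thus $\dim V_0=1$, and $V^*$ is cyclic. Hence $I$ or $I^*$ is principal, that is, $I$ is equivalent to $\Mfo$ or $\Mfo^*$. For $I=\Mfo$ we have $V_0=\mfm$, so $\dim\mfm V^*=1$ and $\Mfo^*$ is not principal.
\end{proof}

\section{Local theory: overorders and discs}\label{sec:discs}

In this section and the next, $R=\mfo[\theta]$ is an order in $E$, and $g\in\mfo[X]$ is the characteristic polynomial of $\theta$.

\begin{definition}
A \emph{disc} is a set $D=t+\pi^j\mfo$ with $t\in\mfo$ and $j\ge0$. Its \emph{content} is
\[
c(D)=\ord g(t+\pi^jX)-2j.
\]
Another choice of $t\in D$ translates $X$ by an element of $\mfo$, so it gives the same value.
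\end{definition}

For $t\in\mfo$ and $j,k\in\Z$, define $a_0,\dots,a_3\in F$ by
\begin{equation}\label{eq:coeff}
g(t+\pi^jX)=\pi^{2j+k}\,(a_3X^3+a_2X^2+a_1X+a_0),\qquad\text{so that } a_3=\pi^{j-k}.
\end{equation}
Let $h_t(X)=(g(X)-g(t))/(X-t)$, a monic quadratic polynomial over $\mfo$, and put
\begin{equation}\label{eq:basis}
\alpha=\frac{\theta-t}{\pi^k},\qquad \beta=\frac{h_t(\theta)}{\pi^{j+k}},\qquad L(t,j,k)=\mfo\oplus\mfo\alpha\oplus\mfo\beta .
\end{equation}
Since $g(t+Y)=Y^3+\pi^ka_2Y^2+\pi^{j+k}a_1Y+\pi^{2j+k}a_0$, we have
\begin{equation}\label{eq:mult}
\alpha^2=a_3\beta-a_2\alpha-a_1a_3,\qquad \alpha\beta=-a_0a_3,\qquad \beta^2=a_1\beta-a_0\alpha-a_0a_2 .
\end{equation}
Indeed, the first relation restates the definition of $\beta$, the second restates $g(\theta)=0$, and the third follows on multiplying the first by $\beta/a_3$. Note also that
\begin{equation}\label{eq:R}
R=\mfo\oplus\mfo\,\pi^k\alpha\oplus\mfo\,\pi^{j+k}\beta .
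\end{equation}

\begin{proposition}\label{prop:param}
The rule $(t+\pi^j\mfo,\,k)\mapsto L(t,j,k)$ is a bijection from the pairs $(D,k)$, with $D$ a disc and $0\le k\le c(D)$, to the overorders of $R$. The overorder $\Mfo$ attached to $(D,k)$ is square-zero if and only if $k<c(D)$, and $\Mfo/R$ has length $j+2k$.
\end{proposition}

\begin{proof}
By \eqref{eq:mult}, $L(t,j,k)$ is a ring if and only if all $a_i$ lie in $\mfo$, and then $j\ge k$. It contains $\theta$ if and only if $k\ge0$. So it is an overorder exactly when $j\ge0$ and $0\le k\le c(t+\pi^j\mfo)$. The length is read off from \eqref{eq:R}.

\emph{Every overorder $\Mfo$ occurs.} As $\Mfo/\mfo$ is free of rank two, $\Mfo$ has a basis $1,\alpha',\beta'$ with $\theta\in\mfo+\pi^k\alpha'$ for some $k\ge0$. If $\alpha'\beta'=x+y\alpha'+z\beta'$, replace $\alpha'$ by $\alpha'-z$ and $\beta'$ by $\beta'-y$. Then $\alpha'\beta'\in\mfo$. Put $t=\theta-\pi^k\alpha'\in\mfo$, so that $\alpha'=\alpha$. For any $j$, \eqref{eq:mult} shows that $\{w\in E\mid\alpha w\in F\}=F\beta$. Hence $\beta'\in F^\times h_t(\theta)$, and for a suitable $j$ we have $\beta'\in\mfo^\times\beta$. Thus $\Mfo=L(t,j,k)$.

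\emph{The rule is well defined and injective.} An overorder $\Mfo=L(t,j,k)$ determines $k$, as the largest integer with $\theta\in\mfo+\pi^k\Mfo$. The length of $\Mfo/R$ then determines $j$. Replacing $t$ by $t+u$ replaces $\alpha$ and $\beta$ by
\[
\alpha-\pi^{-k}u\qquad\text{and}\qquad\beta+\pi^{-j}u\,(\alpha+a_2+\pi^{-k}u).
\]
Since $j\ge k$, the lattice is unchanged if and only if $u\in\pi^j\mfo$.

\emph{The square-zero condition.} The inequality $k<c(D)$ means that all $\bar a_i$ vanish, and then $\Mfo$ is square-zero by \eqref{eq:mult}. Conversely, let $\Mfo$ be square-zero. Write $\bar\alpha=x+\alpha_0$ and $\bar\beta=y+\beta_0$, where $x,y\in\kappa$ and $\alpha_0,\beta_0$ is a basis of $\mfm$. As $\bar\alpha\bar\beta=xy+y\alpha_0+x\beta_0$ lies in $\kappa$, we get $x=y=0$. So $\bar\alpha^2=\bar\beta^2=0$, and all $\bar a_i$ vanish by \eqref{eq:mult}.
\end{proof}

For a disc $D$, put
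\[
N(D)=\sum_{D'\subset D}\max\bigl(0,\,2c(D')+1\bigr),
\]
where $D'$ runs over the discs in $D$, including $D$ itself. Only finitely many terms are nonzero, since $R$ has finitely many overorders.

\begin{corollary}\label{cor:sum}
$\#\clb(R)=N(\mfo)$.
\end{corollary}

\begin{proof}
Sort the ideal classes by their multiplicator rings. A disc of content $c\ge0$ gives $c$ square-zero overorders and one further overorder. By Lemma \ref{lem:dichotomy} these account for $2c+1$ classes.
\end{proof}

\section{Local theory: evaluation of the sum}\label{sec:sum}

\subsection{Discs of degree at most one}

For $D=t+\pi^j\mfo$ put
\[
g_D(X)=\pi^{-2j-c(D)}g(t+\pi^jX)\in\mfo[X].
\]
Its reduction $\bar g_D$ is nonzero. The degree of $\bar g_D$ does not depend on the choice of $t$, and we call it the \emph{degree} of $D$. The \emph{children} of $D$ are the $q$ discs $D'=t+\pi^js+\pi^{j+1}\mfo$, indexed by $\bar s\in\kappa$. We have
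\[
c(D')=c(D)-2+\ord g_D(s+\pi X),\qquad g_D(s+\pi X)\equiv g_D(s)+\pi g_D'(s)X \pmod{\pi^2},
\]
and $g_{D'}$ is $g_D(s+\pi X)$ divided by a power of $\pi$. Therefore
\begin{equation}\label{eq:child}
\bigl(c(D'),\deg D'\bigr)=
\begin{cases}
(c(D)-2,\ 0)&\text{if $\bar s$ is not a root of $\bar g_D$};\\
(c(D)-1,\ 1)&\text{if $\bar s$ is a simple root};\\
(c(D)-1,\ 0)&\text{if $\bar s$ is a multiple root and $\ord g_D(s)=1$},
\end{cases}
\end{equation}
and $c(D')\ge c(D)$ in the remaining case.

\begin{lemma}\label{lem:low}
Let $D$ be a disc of content $c$. If $\deg D=0$, then $N(D)=T_c$. If $\deg D=1$, then $N(D)=T_c+T_{c-1}$.
\end{lemma}

\begin{proof}
Let $\deg D=0$. By \eqref{eq:child}, the $q^i$ discs lying $i$ steps below $D$ have content $c-2i$, so $N(D)=T_c$.

Let $\deg D=1$. One child has content $c-1$ and degree $1$, and the others have content $c-2$ and degree $0$. If $c<0$, it follows that all discs in $D$ have negative content, and both sides vanish. If $c\ge0$, induction on $c$ gives
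\[
N(D)=(2c+1)+(T_{c-1}+T_{c-2})+(q-1)T_{c-2}=T_c+T_{c-1}.\qedhere
\]
\end{proof}

\subsection{The chain leading to the maximal order}

By Proposition \ref{prop:param} we have $\Mfo_E=L(t,j,k)$ with $j\ge k\ge0$. Replacing $\theta$ by $\theta-t$, we assume that $t=0$. Put
\[
n=k,\qquad r=j-k,
\]
so that $\Mfo_E/R$ has length $3n+r$. From now on $\alpha$, $\beta$, and the $a_i$ refer to this presentation of $\Mfo_E$. Thus $a_3=\pi^r$, and the characteristic polynomial of $\alpha=\theta/\pi^n$ is
\begin{equation}\label{eq:alpha}
X^3+a_2X^2+\pi^ra_1X+\pi^{2r}a_0 .
\end{equation}
Since $\alpha$ belongs to a basis of $\Mfo_E$, the element $\alpha/\pi$ is not integral. By \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:unit}
a_2\in\mfo^\times\quad\text{whenever } r\ge2.
\end{equation}

Write $D_j=\pi^j\mfo$. All fractional ideals of $\Mfo_E$ are principal, so $\Mfo_E$ is not square-zero. Hence $c(D_{n+r})=n$, and $g_{D_{n+r}}$ is the polynomial
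\[
\phi=\pi^rX^3+a_2X^2+a_1X+a_0.
\]
Let $\eps\in\{0,1\}$ be the number of multiple roots of $\bar\phi$ in $\kappa$.

\begin{theorem}\label{thm:local}
We have
\[
\#\clb(R)=T_n+T_{n-1}+T_{n-2}+r\,(T_n-T_{n-2})+\rho\,T_{n-1}+\eps\,(T_{n-1}-T_{n-2}).
\]
\end{theorem}

\begin{proof}
Consider the chain $\mfo=D_0\supset D_1\supset\dots\supset D_{n+r}$. We have
\[
\pi^{-2j}g(\pi^jX)=\pi^jX^3+\pi^n\bigl(a_2X^2+\pi^{n+r-j}a_1X+\pi^{2(n+r-j)}a_0\bigr).
\]
Together with \eqref{eq:unit}, this shows that $c_j:=c(D_j)$ equals $\min(j,n)$ along the chain, and that for $j<n+r$
\begin{equation}\label{eq:chain}
\bar g_{D_j}=
\begin{cases}
X^3&\text{if } j<n;\\
X^2(X+\bar a_2)&\text{if } j=n;\\
\bar a_2X^2&\text{if } j>n.
\end{cases}
\end{equation}

A \emph{side disc} is a child of a member of the chain which is not itself in the chain. The side discs partition $\mfo$, and each disc outside the chain lies in exactly one of them. By \eqref{eq:child} and \eqref{eq:chain}, a side disc with parent $D_j$ has content $c_j-2$ and degree $0$, with two kinds of exceptions.
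\begin{enumerate}
\item[(i)] A child at a multiple root of $\bar g_{D_j}$. Then $j=n+r$, so there are $\eps$ of these. If such a child had content at least $n$, Proposition \ref{prop:param} would give an overorder $\Mfo$ with $\Mfo/R$ of length $3n+r+1$, which is impossible. So it has content $n-1$ and degree $0$.
\item[(ii)] A child at a simple root of $\bar g_{D_j}$. Then $j\ge n$, so the child has content $n-1$ and degree $1$. There are $\rho$ of these. Indeed, $g$ has $\rho$ roots in $\mfo$, a disc of degree $0$ contains none of them, and a disc of degree $1$ contains exactly one by Hensel's lemma.
\end{enumerate}

We compute $N(\mfo)$ by Lemma \ref{lem:low}, at first as if there were no exceptions. For $j<n+r$, the disc $D_j$ and the discs inside its $q-1$ side children contribute
\[
2c_j+1+(q-1)T_{c_j-2}=T_{c_j}-T_{c_j-2}.
\]
For $j=n+r$ there are $q$ side children, and the contribution is $T_n$. These add up to
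\[
\sum_{j=0}^{n-1}(T_j-T_{j-2})+r\,(T_n-T_{n-2})+T_n=T_{n-1}+T_{n-2}+r\,(T_n-T_{n-2})+T_n.
\]
Each exception replaces one term $T_{n-2}$, by $T_{n-1}$ in case (i) and by $T_{n-1}+T_{n-2}$ in case (ii). The theorem now follows from Corollary \ref{cor:sum}.
\end{proof}

\begin{example}
Let $F$ have characteristic zero, let $\pi_E^3=\pi$, and let $R=\mfo[\pi^3\pi_E^2]$. Then $g=X^3-\pi^{11}$, $n=3$, and $r=1$. The contents along the chain are $0,1,2,3,3$. The only other discs of non-negative content are $q-1$ discs of content $0$ and $2q-1$ discs of content $1$. Hence
\[
\#\clb(R)=23+(q-1)+3(2q-1)=7q+19=2T_3+T_2.
\]
This agrees with the last diagram of overorders in \cite[Example 4.14]{CHL26}.
\end{example}

\subsection{The conductor}

It remains to relate $n$, $r$, and $\eps$ to $\mff(R)$.

\begin{lemma}\label{lem:conductor}
We have $\mff(R)=\pi^{2n}J$, where $J$ is the following ideal of $\Mfo_E$.
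\begin{enumerate}
\item[(a)] If $r=0$, then $J=\Mfo_E$.
\item[(b)] If $r>0$ and $\bar a_2\ne0$, then $E=F\times E'$ for a quadratic algebra $E'$, and $J=\mfo\times\pi^r\Mfo_{E'}$.
\item[(c)] If $r>0$ and $\bar a_2=0$, then $r=1$ and $E$ is ramified. Here $J=\mfP^2$ if $\pi\Mfo_E=\mfP^3$, and $J=\mfP_1\mfP_2$ if $\pi\Mfo_E=\mfP_1\mfP_2^2$.
\end{enumerate}
Moreover, $\eps=1$ if and only if $E$ is ramified and case \textup{(c)} does not hold.
\end{lemma}

\begin{proof}
Put $J=\pi^r\Mfo_E+\mfo\alpha$. It is an ideal of $\Mfo_E$ by \eqref{eq:mult}, and $\pi^{2n}J\subset R$ by \eqref{eq:R}. Conversely, let $y=y_0+y_1\alpha+y_2\beta\in\mff(R)$. The $\beta$-coordinates of $y$, $y\alpha$, and $y\beta$ are $y_2$, $\pi^ry_1$, and $y_0+a_1y_2$. By \eqref{eq:R} all three are divisible by $\pi^{2n+r}$, so $y\in\pi^{2n}J$. This proves $\mff(R)=\pi^{2n}J$, and (a) is clear.

In case (b), the polynomial \eqref{eq:alpha} reduces to $X^2(X+\bar a_2)$. Hensel's lemma gives $E=F\times E'$ and $\alpha=(\alpha_1,\alpha_2)$, where $\alpha_1\in\mfo^\times$ and $\alpha_2+a_2\in\Mfo_{E'}^\times$. From $\alpha(\alpha+a_2)=\pi^r(\beta-a_1)$ we get $\alpha_2\in\pi^r\Mfo_{E'}$. As the ideal $J$ is generated by $\pi^r$ and $\alpha$, it is as stated.

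In case (c), we have $r=1$ by \eqref{eq:unit}, and $\bar\alpha^2=0$ by \eqref{eq:mult}. So $J/\pi\Mfo_E$ is a one-dimensional nilpotent ideal of $\Mfo_E/\pi\Mfo_E$. Hence $E$ is ramified, and the stated $J$ is the only possibility.

Finally, \eqref{eq:coeff} gives $\disc g=\pi^{2(3n+r)}\disc\phi$, so $\disc\phi$ generates the discriminant of $\Mfo_E$. Thus $E$ is ramified if and only if $\bar\phi$, viewed as a nonzero binary cubic form, has a multiple zero on $\mathbb P^1$. Such a zero is unique, hence rational over $\kappa$. The point at infinity is a multiple zero exactly when $\bar a_3=\bar a_2=0$, which is case (c).
\end{proof}

\section{The global closed formula}\label{sec:closed}

We return to the global notation of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\in S_R$. Since $R$ is Gorenstein, $R_v^*$ is principal, so $R_v$ is not square-zero by Lemma \ref{lem:dichotomy}(2). As $R_v$ is not maximal, Lemma \ref{lem:dichotomy}(1) gives $R_v=\mfo_v[\theta]$. By Theorem \ref{thm:local}, $\#\clb(R_v)$ is the value of \eqref{eq:uniform} at $q=q_v$.

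Lemma \ref{lem:conductor} shows that $(\tau(v),\mathbf f(v),r,\rho,\eps)$ is given by a row of \eqref{eq:table}. Case (a) gives rows 1 and 2, and rows 4, 5, 7 with $r=0$. Case (b) gives rows 4, 5, 7 with $r>0$. Case (c) gives rows 3 and 6. In each row the last entry is \eqref{eq:uniform}, so $\#\clb(R_v)=G_{\tau(v)}(q_v;\mathbf f(v))$. Proposition \ref{prop:product} completes the proof.
\end{proof}

We finish by writing the factors in the form used in \cite{CHL26}. Summing \eqref{eq:T} gives, for all $m\ge-2$,
\[
(q-1)^2\,T_m=(2m+1)-(2m+5)q+q^{\lfloor m/2\rfloor+1}\cdot
\begin{cases}
q+3&\text{if $m$ is even};\\
3q+1&\text{if $m$ is odd}.
\end{cases}
\]
Substituting this into \eqref{eq:table}, we obtain
\[
G_\tau(q;\mathbf f)=\frac{q^{\lfloor n/2\rfloor}A-(B+4\rho+12)\,q+B}{(q-1)^2},
\]
where $A$ and $B$ are as follows, with $Q_0=q^2+2q-3$ and $Q_1=3q^2-2q-1$.
{\small
\[
\renewcommand{\arraystretch}{1.2}
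\begin{array}{c|c|l|l|l}
\tau&\mathbf f&A\ \ (n\text{ even})&A\ \ (n\text{ odd})&B\\ \hline
\textit{unr}&2n&q^2+7q+4&4q^2+7q+1&6n-3\\
\textit{tr}&6n&q^2+9q+2&5q^2+7q&6n-1\\
\textit{tr}&6n+2&2q^2+9q+1&7q^2+5q&6n+1\\
(1\,2)&(2n,2n+r)&q^2+10q+5+rQ_0&5q^2+10q+1+rQ_1&8n+4r-4\\
(1\,1^2)&(2n,4n+2r)&q^2+12q+3+rQ_0&6q^2+10q+rQ_1&8n+4r-2\\
(1\,1^2)&(2n+1,4n+1)&2q^2+12q+2&8q^2+8q&8n\\
(1\,1\,1)&(2n,2n+r,2n+r)&q^2+16q+7+rQ_0&7q^2+16q+1+rQ_1&12n+4r-6
\end{array}
\]
}%
These are the formulas of \cite[Corollaries 4.7, 4.13, 5.3, 5.6, and 5.10]{CHL26}. The parameters called $k$, $b$, and $S$ in those formulas are $\lfloor n/2\rfloor$, $n+r$, and $3n+r$.

\begin{remark}\label{rmk:misprint}
The list in \cite[Definition 6.2]{CHL26} is meant to collect those five corollaries. It agrees with them, and with our table, except in type $(1\,1^2)$ with odd first exponent. There it prints the value for $\mathbf f=(2n,4n)$ in place of the value for $\mathbf f=(2n+1,4n+1)$.

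To check directly that this is a misprint, suppose that $v\Mfo_E=\mfP_1\mfP_2^2$ and take $R=\mfo+\mfP_1\mfP_2$. Then $R_v=\mfo_v[(0,\varpi)]$ for a uniformizer $\varpi$ of the quadratic factor, so $R$ is Gorenstein, and $\mathbf f(v)=(1,1)$. The ideals $R$ and $\Mfo_E$ lie in different genera. Our table and \cite[Corollary 5.6]{CHL26} give $2$ genera, whereas the expression in that definition gives $1$.
\end{remark}

\end{document}
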